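\documentclass[conference,onecolumn,10pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\setlist{nosep}
\title{Generalized Bicycle Codes of Bounded Weight\\Attaining Almost Linear Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study binary generalized bicycle (GB) codes, the quantum codes defined by two circulant matrices. At length $n$ and check weight $w$, their minimum distance is $O_w(n^{1-1/(w-2)})$, whereas the known lower bounds at fixed weight are of order $n^{1/2}$. For every $\eps>0$, we show that there are GB codes of growing length with distance at least $n^{1-\eps}$ and check weight bounded in terms of $\eps$ alone. First, we obtain one pair of multivariate Laurent polynomials, independent of $n$, that controls the low-weight codewords on every finite quotient of a lattice. Second, we show that substituting uniform random exponents modulo a prime $P$ gives the required GB code with probability $1-O_\eps(P^{-\eps/4})$. The proof lifts a codeword to a polynomial identity and shows that identities with few clusters of terms come from stabilizers. The same polynomials give abelian two-block codes of bounded weight whose dimension and distance are both at least $n^{1-\eps}$. The check weights are very large, and the polynomials are not explicit.
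\end{abstract}

\section{Introduction}
A generalized bicycle (GB) code is a quantum Calderbank--Shor--Steane code with check matrices $H_X=(A\mid B)$ and $H_Z=(B^{\mathsf T}\mid A^{\mathsf T})$, where $A$ and $B$ are binary circulants. Kovalev and Pryadko~\cite{kp2013} introduced this format as an extension of the bicycle codes of MacKay et al.~\cite{mackay2004}. Replacing the cyclic group by any finite abelian group gives the abelian two-block codes~\cite{lp2024}. These families contain some of the best short quantum low-density parity-check (LDPC) codes, including those of Panteleev and Kalachev~\cite{pk2021} and the bivariate bicycle codes of Bravyi et al.~\cite{bravyi2024}.

Write $n$ for the length, $d$ for the minimum distance, and $w$ for the check weight. A fixed check weight limits the distance. Wang and Pryadko~\cite{wp2022} represented a GB code as a geometrically local code in fewer than $w$ dimensions and deduced a sublinear upper bound. Arnault et al.~\cite{arnault2025} proved
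\begin{equation}
 d=O_w\bigl(n^{1-1/(w-2)}\bigr)
 \label{eq:upper}
\end{equation}
for all abelian two-block codes; see also Hopkin et al.~\cite{hopkin2026}. The exponent in \eqref{eq:upper} tends to one as $w$ grows.

The lower bounds are much smaller. Wang and Pryadko obtained distance of order $n^{1/2}$ for every fixed $w\ge4$. Their enumeration was consistent with square-root growth, and they left open whether a larger exponent occurs~\cite{wp2022}; the question is raised again in~\cite{lp2024,arnault2025}. Aswanth et al.~\cite{aswanth2026} recently constructed weight-6 GB codes with dimension and distance of order $n^{1/3}$. We know of no published family of bounded-weight abelian two-block codes with a proved distance exponent above $1/2$. Larger distances are known in other formats. The quasi-cyclic codes of~\cite{pk2022a} have distance of order $n/\log n$ but use a growing number of circulant blocks, and the asymptotically good codes of~\cite{pk2022b} use nonabelian groups.

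We ask how large the distance exponent can be with two circulants of bounded weight, and show that every exponent below one is attained. Section~\ref{sec:lattice} proves a weight bound for one pair of Laurent polynomials on all finite quotients of $\Z^D$. Section~\ref{sec:random} takes a random cyclic quotient and obtains GB codes with $d\ge n^{1-\eps}$. By \eqref{eq:upper}, $\eps$ cannot be replaced by zero. Section~\ref{sec:dimension} takes a noncyclic quotient and obtains $n^{1-\eps}$ logical qubits as well.

Our starting point is the method of Kasai~\cite{kasai2026} for classical arrays of circulant permutation matrices. He lifts a low-weight codeword to an identity between Laurent polynomials, excludes the identity by a term-count theorem for generic check equations~\cite{dkw2023}, and shows that random exponents rarely satisfy the short relations that would obstruct the lift. That argument concerns weights bounded by a constant. As he notes, it also does not apply directly to quantum codes, whose stabilizers are themselves short solutions. We make two changes. We replace the term-count theorem by Lemma~\ref{lem:local}, which says that a solution with few \emph{clusters} of terms is locally a stabilizer after multiplication by one fixed polynomial. We then use squaring in characteristic two to apply this statement of constant size at every scale.

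Several other ingredients have precedents. The self-similarity produced by squaring is central to the work of Haah~\cite{haah2013} and Yoshida~\cite{yoshida2013} on fractal codes, and Bravyi and Haah~\cite{bh2011} analyze such codes by clustering at successive scales. Kalachev and Panteleev~\cite{kalachev2025} transfer expansion properties from special product codes to generic ones over a large field. Our dimension count moves a boundary by small bumps, in the manner of Andreotti and Grauert~\cite{ag1962}, and uses a different special code for each bump. The proof of Lemma~\ref{lem:local} is given in the appendices.

The results concern asymptotic existence. The check weight depends only on $\eps$, but we do not estimate it, and the proof gives no information about small weights such as $w=6$.

\section{Preliminaries}
\label{sec:preliminaries}
A distance bound requires showing that every low-weight solution of the check equations is a stabilizer. We first define the codes and allow coefficients in an extension field. We then lift codewords to a lattice and associate a neighborhood with a support. This neighborhood will contain the stabilizer generators from which the codeword is built.

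\subsection{Code definition}
\label{sec:code}
Let $G$ be a finite abelian group and let $a,b\in\F_2[G]$. Take $A,B$ to be the matrices of multiplication by $a,b$. The two-block code has length $n=2|G|$ and check weight $w=\wt(a)+\wt(b)$, where $\wt$ counts nonzero coefficients. It is a GB code when $G$ is cyclic.

For commuting operators $f,g$ in characteristic two, define
\begin{equation}
 \partial h=(gh,fh),\qquad \partial(u,v)=fu+gv.
 \label{eq:boundary}
\end{equation}
We call a pair $z=(u,v)$ with $\partial z=0$ a \emph{codeword}, and a pair of the form $\partial h$ a \emph{stabilizer}. Every stabilizer is a codeword. Write $H_1$ for the space of codewords modulo stabilizers. For $(f,g)=(a,b)$, the codewords form $\ker H_X$ and the stabilizers form the row space of $H_Z$. The number of logical qubits is therefore $k=\dim H_1$. Inverting group elements and exchanging the blocks interchanges $H_X$ and $H_Z$. Hence $d$ is the smallest weight of a codeword that is not a stabilizer.

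Throughout, $K$ is an algebraic closure of $\F_2$. The next lemma lets us work over $K$.

\begin{lemma}[Passing to binary codes]
\label{lem:binary}
Let $q$ be a power of two and let $f,g\in\F_q[G]$. There is a binary two-block code on $\Z/(q-1)\Z\times G$ with $w\le(q-1)(\wt(f)+\wt(g)+2)$ and $k=(\log_2q)\dim_KH_1$, where $H_1$ is formed from $f,g$ acting on $K[G]$. Its distance is at least the smallest weight of a codeword in $K[G]^2$ that is not a stabilizer.
\end{lemma}
\begin{IEEEproof}
The polynomial $x^{q-1}-1$ has no repeated factor, so $\F_2[\Z/(q-1)\Z]\cong\F_q\times\mathcal A$ for some algebra $\mathcal A$. In $\F_q[G]\times\mathcal A[G]$, take $a=(f,1)$ and $b=(g,1)$. These satisfy the weight bound. In the second factor every codeword is a stabilizer. Projection to the first factor therefore induces an isomorphism on $H_1$, and it does not increase weight. Extending scalars from $\F_q$ to $K$ changes neither ranks nor the solvability of $z=\partial h$.
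\end{IEEEproof}

\subsection{Lifting to a lattice}
\label{sec:lifting}
For $a\in\Z^D$, write $x^a=x_1^{a_1}\cdots x_D^{a_D}$. We call the elements of $\Z^D$ \emph{sites}. A function $h:\Z^D\to K$ is a formal sum $\sum_ah(a)x^a$, possibly infinite, and Laurent polynomials act on such sums by multiplication. If $\Lambda\subset\Z^D$ is a subgroup of finite index, then $K[\Z^D/\Lambda]$ is identified with the $\Lambda$-periodic functions. A codeword on $\Z^D/\Lambda$ thus lifts to a periodic solution of the identity $fu+gv=0$. Its weight is the number of terms per period.

Write $\lambda(\Lambda)$ for the Euclidean length of a shortest nonzero vector of $\Lambda$, and put $\one=(1,\ldots,1)$. The closed Euclidean ball with center $o$ and radius $r$ is $B(o,r)$, and $B_r=B(0,r)$.

\subsection{A neighborhood associated with a support}
\label{sec:neighborhood}
We describe a support by the centers $X$ of unit balls covering it. Its neighborhoods are the sublevel sets of the following function.

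\begin{definition}[Potential of a finite set]
Fix $\beta>0$. For a nonempty finite multiset $X$ in $\R^D$, put
\begin{equation}
 \psi_X(x)=-\frac1\beta\log\sum_{p\in X}(1+|x-p|^2)^{-\beta/2},\qquad
 \rho_X(x)=\mathbb E\,\psi_X(x+\Gamma),
 \label{eq:potential}
\end{equation}
where $\Gamma$ is a centered Gaussian vector with covariance $I/D$. Put $\rho_\emptyset=+\infty$.
\end{definition}

\begin{lemma}[Properties of the potential]
\label{lem:potential}
For nonempty $X$, the following hold.
\begin{enumerate}[label=\arabic*)]
\item The function $\rho_X$ is smooth and $\frac12$-Lipschitz, and it tends to infinity at infinity. Adding points to $X$ does not increase it. Moving each point by at most $\frac12$ changes it by at most $\frac14$.
\item We have $\rho_X\le2$ on $X+B_2$.
\item If $\beta\le D-2$ and $|X|\le R^\beta$, then $\rho_X\ge-\log R$ and
\begin{equation}
 \nabla^2\rho_X\preceq I,\qquad
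 \|\nabla^2\rho_X\|\le\tfrac12\sqrt D,\qquad
 \tr\nabla^2\rho_X\ge(D-2-\beta)R^{-2}\exp(-2\rho_X),
 \label{eq:hessian}
\end{equation}
where $\|\cdot\|$ is the operator norm.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $\omega_p=(1+|x-p|^2)^{-1}$ and $\xi_p=\omega_p(x-p)$. Then $|\xi_p|\le\frac12$ and $|\xi_p|^2\le\omega_p\le1$. Let $\langle\cdot\rangle$ be the average over $p\in X$ with weights proportional to $\omega_p^{\beta/2}$. Differentiation gives
\begin{equation*}
 \nabla\psi_X=\langle\xi\rangle,\qquad
 \nabla^2\psi_X=\langle\omega\rangle I-2\langle\xi\xi^{\mathsf T}\rangle
 -\beta\bigl(\langle\xi\xi^{\mathsf T}\rangle-\langle\xi\rangle\langle\xi\rangle^{\mathsf T}\bigr).
\end{equation*}
Thus $\psi_X$ is $\frac12$-Lipschitz. Moving a point by at most $\frac12$ changes its term in \eqref{eq:potential} by a factor of at most $\exp(\beta/4)$. Part 1) follows. On $X+B_2$ we have $\psi_X\le\frac12\log5$, and $\mathbb E|\Gamma|\le1$ then gives 2).

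The sum in \eqref{eq:potential} is at most $R^\beta$, so $\rho_X\ge-\log R$. The Hessian formula gives $\nabla^2\psi_X\preceq I$ and $\tr\nabla^2\psi_X\ge(D-2-\beta)\langle\omega\rangle$. By the power-mean inequality,
\begin{equation*}
 \langle\omega\rangle\ge\Bigl(|X|^{-1}\sum_p\omega_p^{\beta/2}\Bigr)^{2/\beta}\ge R^{-2}\exp(-2\psi_X).
\end{equation*}
Averaging over $\Gamma$ and using Jensen's inequality gives the first and third bounds in \eqref{eq:hessian}. For unit vectors $v,v'$, Gaussian integration by parts gives $v^{\mathsf T}\nabla^2\rho_X(x)v'=D\,\mathbb E[(\Gamma\cdot v)(\nabla\psi_X(x+\Gamma)\cdot v')]$. This has absolute value at most $\frac12\sqrt D$.
\end{IEEEproof}

The next lemma takes the place of a term-count bound. Its first part writes a sparse codeword as a stabilizer generated inside its neighborhood. Its second part makes this expression unique. Both parts hold after multiplication by a fixed polynomial.

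\begin{lemma}[Check equations with few clusters of terms]
\label{lem:local}
For every $0<\eps<1$, there are integers $D\ge2/\eps$ and $N\ge1$, a power of two $Q\ge8$, numbers $\beta>0$ and
\begin{equation}
 M\ge(128Q)^{(1-\eps)D},
 \label{eq:M}
\end{equation}
and $f,g,e\in K[x_1^{\pm1},\ldots,x_D^{\pm1}]$ with the following properties. All exponent vectors of $f,g,e$ have length at most $N/10$. We have $f(\one)=g(\one)=0$ and $e(\one)\ne0$. The common zero set of $f,g$ in $(K^\times)^D$ has dimension at most $D-2$.

Moreover, let $s\ge1$ be a power of two, and place each site $a$ at the point $a/(Ns)\in\R^D$. Let $\partial_s$ denote \eqref{eq:boundary} for the pair $f^s,g^s$. For every $o\in\R^D$ and $X\subset B(o,40Q)$ with $|X|\le M$, the following hold.
\begin{enumerate}[label=\arabic*)]
\item Suppose a pair of functions $z$ satisfies $\partial_sz=0$ on $B(o,30Q)$ and $\supp z\cap B(o,30Q)\subset\{\rho_X\le2\}$. Then $e^sz=\partial_sh$ on $B(o,9Q)$ for some $h$ supported in $\{\rho_X\le4\}$.
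\item Suppose a function $h$ satisfies $\partial_sh=0$ on $B(o,3Q)$ and $\supp h\cap B(o,3Q)\subset\{\rho_X\le5\}$. Then $e^sh=0$ on $B(o,1)$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:local} proves the lemma from the dimension count in Appendix~\ref{app:count}.

\section{Lattice construction}
\label{sec:lattice}
We now apply Lemma~\ref{lem:local} at successive scales. Each application removes the codeword from all regions where it is sparse. What remains can be covered by larger balls, whose number is smaller by the factor $M$. The process can continue until the balls reach the size of the shortest period.

\begin{theorem}[Low-weight codewords on lattice quotients]
\label{thm:lattice}
Fix $0<\eps<1$ and take $D,N,Q,f,g,e$ from Lemma~\ref{lem:local}. Let $\Lambda\subset\Z^D$ have finite index. If a codeword $z\in K[\Z^D/\Lambda]^2$ for $f,g$ satisfies
\begin{equation}
 \wt(z)<\Bigl(\frac{\lambda(\Lambda)}{128QN}\Bigr)^{(1-\eps)D},
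 \label{eq:lattice}
\end{equation}
then $e^jz$ is a stabilizer for some integer $j\ge0$.
\end{theorem}

In both of our applications, multiplication by $e$ is invertible on $H_1$. The right-hand side of \eqref{eq:lattice} is then a lower bound on the distance.

\begin{IEEEproof}
Let $s$ be a power of two with $128QNs\le\lambda(\Lambda)$, and measure lengths in units of $Ns$. Let $z=(u,v)$ be a periodic codeword with $\supp z\subset X+B_1$, where $X$ is a periodic set of sites. Steps 1--4 construct periodic $h$ and $X'$ such that
\begin{equation}
 \supp(e^{2s}z+\partial h)\subset X'+B_{128Q},\qquad |X'/\Lambda|\le|X/\Lambda|/M.
 \label{eq:step}
\end{equation}
Step 5 iterates this construction.

\emph{1) Solve the equations near each sparse site.} Call a site $o$ \emph{sparse} if $|X\cap B(o,40Q)|\le M$, and put $X_o=X\cap B(o,32Q)$. The pair $\hat z=(g^{s-1}u,f^{s-1}v)$ satisfies
\begin{equation*}
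 \partial_s\hat z=(fg)^{s-1}(fu+gv)=0.
\end{equation*}
Its support lies in $X+B_2$. By Lemma~\ref{lem:potential}, the part of this support in $B(o,30Q)$ lies in $\{\rho_{X_o}\le2\}$. For sparse $o$, part 1) of Lemma~\ref{lem:local} gives $h_o$ with
\begin{equation}
 \supp h_o\subset\{\rho_{X_o}\le4\},\qquad e^s\hat z=\partial_sh_o\quad\text{on }B(o,9Q).
 \label{eq:local-solution}
\end{equation}
Make this choice for one site in each orbit of $\Lambda$ and translate it to the others. Define $h(o)=(e^sh_o)(o)$ at sparse sites and $h(o)=0$ elsewhere. Then $h$ is periodic.

\emph{2) Compare neighboring solutions.} Let $o,o'$ be sparse with $|o-o'|\le1$. The set $Y=X\cap B(o,40Q)$ has at most $M$ points and contains $X_o$ and $X_{o'}$. Hence $h_o+h_{o'}$ is supported in $\{\rho_Y\le4\}$. By \eqref{eq:local-solution}, $\partial_s(h_o+h_{o'})=0$ on $B(o,3Q)$. Part 2) of Lemma~\ref{lem:local} gives
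\begin{equation}
 h(o')=(e^sh_{o'})(o')=(e^sh_o)(o').
 \label{eq:glue}
\end{equation}

\emph{3) Return to the original check equations.} For sparse $o$, put $(u',v')=e^sz+\partial h_o$. This is a codeword, so $fu'=gv'$. Equation~\eqref{eq:local-solution} says that $g^{s-1}u'=f^{s-1}v'=0$ on $B(o,9Q)$. On $B(o,8Q)$ we therefore have
\begin{equation*}
 g^su'=0,\qquad f^su'=gf^{s-1}v'=0,\qquad f^sv'=0,\qquad g^sv'=fg^{s-1}u'=0.
\end{equation*}
Within $B(o,3Q)$, both $u'$ and $v'$ are supported in $\{\rho_{X_o}\le5\}$, by parts 1) and 2) of Lemma~\ref{lem:potential}. Apply part 2) of Lemma~\ref{lem:local} to each of them. It gives
\begin{equation}
 (e^{2s}z)(o)=\bigl(\partial(e^sh_o)\bigr)(o).
 \label{eq:return}
\end{equation}

\emph{4) Cover the remaining support.} Put $z'=e^{2s}z+\partial h$. If all sites in $B(o,1)$ are sparse, then $h=e^sh_o$ on that ball by \eqref{eq:glue}, and \eqref{eq:return} gives $z'(o)=0$. Consequently,
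\begin{equation*}
 |X\cap B(o,41Q)|>M\qquad\text{for every }o\in\supp z'.
\end{equation*}
On the torus obtained by dividing out the periods, choose a maximal subset of $\supp z'$ whose pairwise distances exceed $82Q$. Let $X'$ be its periodic lift. Maximality gives $\supp z'\subset X'+B_{82Q}$. The balls of radius $41Q$ around the chosen points are disjoint. They embed in the torus because every nonzero period has length at least $128Q$. Each contains more than $M$ points of $X/\Lambda$, which proves \eqref{eq:step}.

\emph{5) Iterate.} Let $z$ satisfy \eqref{eq:lattice}. If $\lambda(\Lambda)<128QN$, then $z=0$. Otherwise, let $i\ge1$ be the largest integer with $N(128Q)^i\le\lambda(\Lambda)$. Start with $s=1$ and $X=\supp z$. The conclusion of \eqref{eq:step} is the hypothesis for the next step, with $s$ replaced by $128Qs$. After $i$ steps, we have a codeword that differs from some $e^jz$ by a stabilizer and is covered by at most $\wt(z)/M^i$ balls per period. By \eqref{eq:M} and the choice of $i$, the number $M^i$ exceeds the right-hand side of \eqref{eq:lattice}. No ball remains, so this codeword is zero.
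\end{IEEEproof}

\section{Random construction}
\label{sec:random}
To obtain circulant matrices, we replace each variable $x_i$ by a power $x^{t_i}$ of one variable satisfying $x^P=1$. Two events could prevent the use of Theorem~\ref{thm:lattice}. The exponents could satisfy a short linear relation, or the two resulting polynomials could share a root at which $e$ vanishes. We bound the probability of each.

\begin{theorem}[GB codes of almost linear distance]
\label{thm:main}
For every $0<\eps<1$, there are an integer $w$ and a power of two $q$ such that, for every sufficiently large prime $P$, there is a binary GB code of check weight at most $w$ with
\begin{equation}
 n=2(q-1)P,\qquad k=2\log_2q\ge2,\qquad d\ge n^{1-\eps}.
 \label{eq:main}
\end{equation}
Substituting independent uniform exponents modulo $P$ into one fixed pair of Laurent polynomials, and applying Lemma~\ref{lem:binary}, gives such a code with probability $1-O_\eps(P^{-\eps/4})$.
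\end{theorem}
\begin{IEEEproof}
Take $f,g,e$ from Lemma~\ref{lem:local} with $\eps/4$ in place of $\eps$. Their coefficients lie in some finite field $\F_q$. Let $P>q$ be prime, choose $t\in(\Z/P\Z)^D$ uniformly, and put $\Lambda=\{a\in\Z^D:a\cdot t\equiv0\pmod P\}$.

\emph{1) Exclude short relations.} Put $L=P^{(1-\eps/4)/D}$, so that $1<L<P$. There are at most $(3L)^D$ nonzero integer vectors of length at most $L$. Each is nonzero modulo $P$ and lies in $\Lambda$ with probability $1/P$. Thus
\begin{equation}
 \Pr[\lambda(\Lambda)\le L]\le3^DP^{-\eps/4}.
 \label{eq:short}
\end{equation}
Outside this event $t\ne0$, and $x_i\mapsto x^{t_i}$ identifies $K[\Z^D/\Lambda]$ with $K[x]/(x^P-1)$.

\emph{2) Exclude common roots other than 1.} Let $\mu_P\subset K$ be the set of $P$th roots of unity. An irreducible variety of dimension $r$ and degree $\Delta$ contains at most $\Delta P^r$ points of $\mu_P^D$. To see this, fix a nonconstant coordinate at each of its $P$ possible values and use B\'ezout's inequality and induction on $r$. Hence $f,g$ have $O_\eps(P^{D-2})$ common zeros in $\mu_P^D$. For each $\zeta\in\mu_P\setminus\{1\}$, the point $(\zeta^{t_1},\ldots,\zeta^{t_D})$ is uniform in $\mu_P^D$. The probability that one of these $P-1$ points is a common zero is therefore $O_\eps(P^{-1})$.

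\emph{3) Compute the parameters.} Suppose neither event occurs. Evaluation at the roots of unity splits $K[x]/(x^P-1)$ into $P$ copies of $K$. At each $\zeta\ne1$, one of the two polynomials is nonzero, and every codeword is a stabilizer. At $\zeta=1$, both vanish. Thus $H_1=K^2$, and $e$ acts on it as the nonzero scalar $e(\one)$. By Theorem~\ref{thm:lattice}, a codeword that is not a stabilizer has weight at least
\begin{equation*}
 \bigl(L/(128QN)\bigr)^{(1-\eps/4)D}\ge c_\eps P^{1-\eps/2}
\end{equation*}
for a constant $c_\eps>0$. Lemma~\ref{lem:binary} gives a binary code on $\Z/(q-1)\Z\times\Z/P\Z$. This group is cyclic because $P>q$ is prime. Substitution does not increase the number of terms of $f$ or $g$, so the check weight is bounded independently of $P$. For large $P$ we obtain \eqref{eq:main}.
\end{IEEEproof}

\section{Construction with large dimension}
\label{sec:dimension}
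The random construction encodes a constant number of qubits. A quotient whose order is a power of two gives many more, because the common zero $\one$ is then counted with high multiplicity.

\begin{corollary}[Almost linear dimension and distance]
\label{cor:dimension}
For every $0<\eps<1$, there are integers $w,q,D$ such that, for every sufficiently large power of two $L$, there is a binary two-block code on $\Z/(q-1)\Z\times(\Z/L\Z)^D$ of check weight at most $w$ with $k\ge n^{1-\eps}$ and $d\ge n^{1-\eps}$.
\end{corollary}
\begin{IEEEproof}
Use Lemma~\ref{lem:local} with $\eps/2$, take $\Lambda=L\Z^D$, and put $\mathcal R=K[\Z^D/\Lambda]$. Every $p\in\mathcal R$ satisfies $p^L=p(\one)^L$. Hence $e$ is a unit, and Theorem~\ref{thm:lattice} bounds the weight of a codeword that is not a stabilizer below by $c_\eps L^{(1-\eps/2)D}$.

Let $W$ be a vector-space complement of the ideal $(f,g)$. Substituting $\mathcal R=W+f\mathcal R+g\mathcal R$ into itself and using $f^L=g^L=0$ gives $\mathcal R=\sum_{0\le i,j<L}f^ig^jW$. Thus $\dim W\ge L^{D-2}$. The codewords form a space of dimension $L^D+\dim W$, and the stabilizers one of dimension at most $L^D$. Therefore $\dim H_1\ge L^{D-2}\ge L^{(1-\eps/2)D}$, since $D\ge4/\eps$. Lemma~\ref{lem:binary}, with $n=2(q-1)L^D$, completes the proof.
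\end{IEEEproof}

\section{Conclusion}
The supremum of the distance exponents of bounded-weight GB codes is one. Each fixed weight stays below this value by \eqref{eq:upper}, while Theorem~\ref{thm:main} attains every smaller value at some fixed weight. For abelian two-block codes, the exponents of dimension and distance approach one simultaneously. Both results use a fixed pair of Laurent polynomials and vary only the lattice of periods.

The smallest weight needed for a given exponent remains open. The upper bound requires $w\ge2+1/\eps$, and our weight is far larger. We have also not obtained almost linear dimension and distance together on a cyclic group, explicit coefficients, or an efficient decoder.

\appendices
\section{Dimension count for polynomial check equations}
\label{app:count}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
Given regions $A'\subset A$, we count the obstructions to moving a codeword from $A$ into $A'$ by a unique stabilizer. For products of binomials and suitably convex regions, there are none. We then divide the motion of a curved boundary into small bumps and choose a product of binomials adapted to each bump. A generic pair of polynomials does at least as well as each of these products, on all bumps at once.

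In this appendix a site $a$ is placed at $a/N$, and $N$ tends to infinity through the factorials. For a region $A$, let $K[A]$ be the span of the monomials $x^a$ with $a/N\in A$. Let $\Pi,\Omega$ be compact convex sets, called \emph{bodies}, and let $f\in K[\Pi]$ and $g\in K[\Omega]$. The maps \eqref{eq:boundary} give a complex
\begin{equation*}
 C(A):\qquad K[A]\longrightarrow K[A+\Omega]\oplus K[A+\Pi]\longrightarrow K[A+\Pi+\Omega]
\end{equation*}
in degrees $2,1,0$. For $A'\subset A$ with $A\setminus A'$ bounded, put $C(A,A')=C(A)/C(A')$. Its terms have monomial bases indexed by the sites in the four bounded \emph{shells}
\begin{equation}
 (A+Z)\setminus(A'+Z)=\bigl((A\setminus A')+Z\bigr)\setminus(A'+Z),\qquad Z=\{0\},\ \Omega,\ \Pi,\ \Pi+\Omega.
 \label{eq:shells}
\end{equation}
Its maps multiply by $f$ or $g$ and discard the terms outside the next shell. Write $H_i(A,A')$ for its homology, and define the \emph{defect}
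\begin{equation*}
 \df(A,A';f,g)=\dim H_1(A,A')+\dim H_2(A,A').
\end{equation*}
For $\Pi=\Omega=B_\delta$, let $\df_N(A,A')$ be the minimum over all $f,g\in K[B_\delta]$. The defect decreases when either map increases in rank. The minimum is therefore attained on a nonempty Zariski-open set of pairs, and no pair over an extension of $K$ gives a smaller value.

\begin{lemma}[Rules for the defect]
\label{lem:rules}
The defect has the following properties.
\begin{enumerate}[label=\arabic*)]
\item If $A''\subset A'\subset A$, then $\df_N(A,A'')\le\df_N(A,A')+\df_N(A',A'')$.
\item If $\Pi=\Pi_1+\Pi_2$ and $f=f_1f_2$, where $f_i$ has body $\Pi_i$, then
\begin{equation*}
 \df(A,A';f,g)\le\df(A,A';f_1,g)+\df(A+\Pi_1,A'+\Pi_1;f_2,g).
\end{equation*}
The same holds for $g$. A monomial factor with a one-point body contributes zero.
\item Enlarging the bodies, with $f,g$ fixed, changes the defect by at most twice the total number of sites entering or leaving the four shells.
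\item Two pairs of regions have the same defect if they have the same difference $A\setminus A'$ and agree within distance $\operatorname{diam}(\Pi+\Omega)$ of it.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For 1), choose $f,g$ attaining both minima on the right and use the exact sequence $0\to C(A',A'')\to C(A,A'')\to C(A,A')\to0$. For 2), let $T(A,A')$ be the two-term complex $K[A]/K[A']\to K[A+\Omega]/K[A'+\Omega]$ given by $g$. Then $C(A,A')$ is the mapping cone of $f:T(A,A')\to T(A+\Pi,A'+\Pi)$. For a composition of chain maps, the sequence $H_i(\operatorname{cone}f_1)\to H_i(\operatorname{cone}f_2f_1)\to H_i(\operatorname{cone}f_2)$ is exact. A monomial gives an isomorphism, whose cone has no homology.

For 3), inclusion induces a chain map from the old complex to the new one. Its kernel and cokernel have bases indexed by the sites leaving and entering the shells. Each homology dimension changes by at most the sum of their dimensions. Part 4) follows from \eqref{eq:shells}.
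\end{IEEEproof}

\begin{lemma}[Products of binomials]
\label{lem:binomials}
Let $f=x^{a_0}\prod_{i\ge1}(1+x^{a_i})$ and $g=x^{b_0}\prod_{j\ge1}(1+x^{b_j})$, with bodies given by $N\Pi=a_0+\sum_i[0,a_i]$ and $N\Omega=b_0+\sum_j[0,b_j]$. Suppose that, for all $i,j\ge1$, the vectors $a_i,b_j$ are linearly independent and lie in a fixed real subspace $W$. If $A$ and $A'$ meet every translate of $W$ in convex sets, then $\df(A,A';f,g)=0$.
\end{lemma}
\begin{IEEEproof}
The convexity hypothesis is preserved by translation and by adding a segment in $W$. By part 2) of Lemma~\ref{lem:rules}, we may assume $f=1+x^a$ and $g=1+x^b$. The complex then splits over the cosets of $\Z a+\Z b$. Identify one coset with the square grid in a plane, where $A$ is convex. The basis elements in degrees $2,1,0$ correspond to the vertices, closed edges, and closed squares that meet $A$. A vertex maps to its four edges, and an edge to its two squares.

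Since $f,g$ are coprime, a codeword in $C(A)$ is $\partial h$ for a finitely supported $h$. This function is constant along every edge missing $A$. From a vertex outside $A$, one of the two horizontal rays misses $A$, so $h$ vanishes at that vertex. Hence $H_1(C(A))=0$. Also $H_2(C(A))=0$, since multiplication by $f$ is injective. If $A$ meets the plane, the squares meeting it are connected through edges meeting it. The sum of the coefficients then identifies $H_0(C(A))$ with $K$ on this coset. The same statements hold for $A'$, so $H_0(C(A'))\to H_0(C(A))$ is injective. The long exact sequence gives $H_1(A,A')=H_2(A,A')=0$.
\end{IEEEproof}

Call a symmetric bilinear form $H$ on a Euclidean space \emph{admissible} if there are orthonormal bases $(v_i)$ and $(w_j)$ such that
\begin{equation}
 \begin{pmatrix}H(v_i,v_i)&H(v_i,w_j)\\H(v_i,w_j)&H(w_j,w_j)\end{pmatrix}
 \text{ is positive definite for all }i,j.
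 \label{eq:admissible}
\end{equation}
This is an open condition, and it forces each pair $v_i,w_j$ to be independent. The form itself may have many negative eigenvalues.

\begin{lemma}[Moving an admissible boundary]
\label{lem:sweep}
Let $\sigma_\tau(x)$ be smooth in $(\tau,x)\in[0,1]\times\R^{m+1}$, nondecreasing in $\tau$, and independent of $\tau$ outside a compact set $\mathcal K$. Suppose that, whenever $x\in\mathcal K$ and $\sigma_\tau(x)=0$, the gradient $\nabla\sigma_\tau(x)$ is nonzero and the Hessian is admissible on its orthogonal complement. Then, for every sufficiently small rational $\delta>0$,
\begin{equation*}
 \df_N(\{\sigma_0\le0\},\{\sigma_1\le0\})=o(N^{m+1}).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
\emph{1) Choose coordinates.} At a zero $x_0\in\mathcal K$ of $\sigma_\tau$, take the inward unit normal $\nu$ and bases $(v_i),(w_j)$ of $\nu^\perp$ satisfying \eqref{eq:admissible}. By compactness, we can choose them so that the eigenvalues in \eqref{eq:admissible} have a uniform positive lower bound. Write points as $x_0+y+t\nu$ with $y\in\nu^\perp$. The implicit function theorem gives constants $r_0,\kappa,\mu,L>0$, independent of $(\tau,x_0)$, with the following property. Perturb $\sigma_\tau$ by at most $\kappa$ in the $C^2$ norm, and perturb the two orthonormal frames, with their common vector $\nu$, by at most $\kappa$. In the cylinder $|y|\le r_0$, $|t|\le r_0$, the sublevel set is then an epigraph $t\ge\phi(y)$, where $|\phi|<r_0$ and
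\begin{equation}
 \|\nabla^2\phi\|\le L,\qquad
 \nabla^2\phi\succeq\mu I\text{ on }\operatorname{span}(v_i,w_j)\text{ for all }i,j.
 \label{eq:chart}
\end{equation}
Fix any rational $\delta>0$ with $\delta\le r_0/100$, $8\delta L\le1$, and $4\delta L^2\le\mu$. Below we choose a small $\zeta>0$ and then a much smaller $r>0$. Implied constants are independent of $\zeta$, $r$, and $N$.

\emph{2) Divide the motion into bumps.} Put $J=\lceil1/(cr^2)\rceil$ for a small constant $c>0$. Take a smooth partition of unity $(\chi_i)$ consisting of lattice translates of one function, rescaled so that the supports have diameter at most $r$. Its derivatives of order $\ell$ are $O(r^{-\ell})$. Pass from $\sigma_{j/J}$ to $\sigma_{(j+1)/J}$ by adding the functions $\chi_i(\sigma_{(j+1)/J}-\sigma_{j/J})$ one at a time. For $j/J\le\tau\le(j+1)/J$ and $\ell\le2$, the $\ell$th derivatives of every intermediate function differ from those of $\sigma_\tau$ by $O(cr^{2-\ell})$. Fix $c$ so that the $C^2$ difference is below $\kappa$.

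Consider a step that changes the sublevel set from $U$ to $U'\ne U$, and take $x_0\in U\setminus U'$. Then $x_0\in\mathcal K$, and $\sigma_\tau(x_0)=0$ for some $\tau$ in the current interval. In particular, $x_0$ is within $O(r^2)$ of the hypersurface $\sigma_{j/J}=0$. There are thus $O(r^{-m})$ such steps for each $j$, and $O(r^{-m-2})$ in total.

Use the coordinates of step 1 at $x_0$, perturbing the frames by at most $r$ so that $\nu,v_i,w_j$ are rational. This is possible because rational matrices are dense in every orthogonal group. The sets $U,U'$ are locally the epigraphs of functions $\phi\le\phi'$. Both satisfy \eqref{eq:chart} and have gradient $O(r)$ at zero, and they agree for $|y|>r$. By part 4) of Lemma~\ref{lem:rules}, we may replace $U,U'$ by the epigraphs $E,E'$ of these functions over $|y|\le r_0$.

\emph{3) Add a convex body to an epigraph.} For a body $Z$, let $k_Z(y)=\min\{t:y+t\nu\in Z\}$, with value $+\infty$ if no such $t$ exists. Call $Z\subset B_{2\delta}$ \emph{round} if $k_Z$ is even and $k_Z(y)-|y|^2/(4\delta)$ is convex. For round $Z$ and $|y|\le r_0/2$, the set $E+Z$ is the epigraph of
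\begin{equation*}
 \phi_Z(y)=\min_p\bigl(\phi(y-p)+k_Z(p)\bigr).
\end{equation*}
The objective is strongly convex. At its unique minimizer $p(y)$, the vector $\nabla\phi(y-p(y))$ is a subgradient of $k_Z$, and it equals $\nabla\phi_Z(y)$. Strong convexity of $k_Z$ gives
\begin{equation*}
 |p(y)-p(\bar y)|\le2\delta\,|\nabla\phi(y-p(y))-\nabla\phi(\bar y-p(\bar y))|,\qquad
 |p(y)|\le2\delta\,|\nabla\phi(y-p(y))|,
\end{equation*}
where the second inequality uses that $0$ minimizes $k_Z$. Since $8\delta L\le1$, we obtain
\begin{equation}
 |p(y)-p(\bar y)|\le4\delta L|y-\bar y|,\qquad |p(y)|\le\tfrac12|y|+O(r).
 \label{eq:minimizer}
\end{equation}
If $y-\bar y\in\operatorname{span}(v_i,w_j)$, then \eqref{eq:chart} and \eqref{eq:minimizer} give
\begin{equation}
 \bigl(\nabla\phi_Z(y)-\nabla\phi_Z(\bar y)\bigr)\cdot(y-\bar y)\ge(\mu-4\delta L^2)|y-\bar y|^2\ge0.
 \label{eq:slice}
\end{equation}
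Thus $\phi_Z$ is convex on every translate of this plane. The same statements hold for $\phi'$.

If $|y|$ exceeds a suitable constant times $r$, then $|y-p(y)|>r$ by \eqref{eq:minimizer}. Using $p(y)$ in the minimum for $\phi'$ then shows that $\phi'_Z(y)=\phi_Z(y)$. Hence the shell for $Z$ lies over $|y|=O(r)$. On that region all minimizers are $O(r)$.

\emph{4) Replace the ball by a sum of planar bodies.} Let $0<\zeta<1$, put $\alpha=(1+\zeta)/(2\delta)$, and choose $s_0>0$ with $2m\alpha s_0^2\le\delta\zeta$. For a unit vector $v\perp\nu$, define
\begin{equation*}
 W(v)=\{sv+t\nu:\alpha s^2\le t\le2\alpha s_0^2-\alpha s^2\},
\end{equation*}
and put
\begin{equation*}
 \Pi=-\delta\nu+\sum_{i=1}^mW(v_i),\qquad \Omega=-\delta\nu+\sum_{j=1}^mW(w_j).
\end{equation*}
A point $y+t\nu$ of $\sum_iW(v_i)$ satisfies $\alpha|y|^2\le t\le\delta\zeta$, and hence $|y|^2+t^2\le2\delta t$. Thus $\Pi\subset B_\delta$, and likewise $\Omega\subset B_\delta$.

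The ball $B_\delta$ and every partial sum defining $\Pi$ or $\Omega$ have an even function $k_Z$ for which $k_Z(y)-|y|^2/(2\delta)$ is convex. These bodies are round. So is the sum of any two of them, because $|p|^2+|y-p|^2=\frac12|y|^2+\frac12|2p-y|^2$ and partial minimization preserves convexity.

For $|y|\le s_0$, we have $k_\Pi(y)=k_\Omega(y)=-\delta+\alpha|y|^2$ and $k_{\Pi+\Omega}(y)=-2\delta+\frac12\alpha|y|^2$. For $|y|=O(r)$, these differ from the functions of $B_\delta$ and $B_{2\delta}$ by $O(\zeta r^2+r^4)$. Take $r$ small compared with $s_0$ and $\zeta$. By step 3, replacing $\Pi,\Omega$ by $B_\delta$ moves the graphs bounding each shell by $O(\zeta r^2)$, over a region of measure $O(r^m)$. The shells lie between continuous graphs, so their site counts are asymptotically $N^{m+1}$ times their volumes, and the same holds for their symmetric differences. By part 3) of Lemma~\ref{lem:rules}, this replacement changes the defect of any $f\in K[\Pi]$, $g\in K[\Omega]$ by at most
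\begin{equation}
 \bigl(O(\zeta r^{m+2})+o(1)\bigr)N^{m+1}.
 \label{eq:bump-error}
\end{equation}

\emph{5) Choose products of binomials.} Each $W(v)$ is a centrally symmetric body in a rational plane. For $\omega>0$, approximate it from inside, within Hausdorff distance $\omega$, by a centrally symmetric polygon with rational vertices and no edge parallel to $\nu$. Such a polygon is a translate of a sum of segments. For large $N$, it is therefore the body of a product of binomials as in Lemma~\ref{lem:binomials}. Let $f_i,g_j$ be the products obtained from $W(v_i),W(w_j)$, and put
\begin{equation*}
 f=x^{-N\delta\nu}f_1\cdots f_m\in K[\Pi],\qquad g=x^{-N\delta\nu}g_1\cdots g_m\in K[\Omega].
\end{equation*}
Part 2) of Lemma~\ref{lem:rules} gives
\begin{equation*}
 \df(E,E';f,g)\le\sum_{i,j}\df(E+Z_{ij},E'+Z_{ij};f_i,g_j),\qquad
 Z_{ij}=-2\delta\nu+\sum_{l<i}W(v_l)+\sum_{l<j}W(w_l),
\end{equation*}
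where the $(i,j)$ term uses the bodies $W(v_i),W(w_j)$. Replacing these by their polygons moves the graphs bounding the shells by $O(\omega)$. It therefore changes that term by at most $(O(\omega)+o(1))N^{m+1}$.

With the polygons as bodies, the term is zero. Indeed, part 4) of Lemma~\ref{lem:rules} allows us to intersect both regions with $\{|y|\le r_0/2\}$. Since $Z_{ij}$ is round, \eqref{eq:slice} shows that they then meet every translate of $\operatorname{span}(v_i,w_j,\nu)$ in convex sets. An edge of the first polygon is never parallel to an edge of the second, because $v_i,w_j$ are independent and neither edge is parallel to $\nu$. Lemma~\ref{lem:binomials} applies.

\emph{6) Sum over the bumps.} Combining step 5 with \eqref{eq:bump-error} and letting $\omega\to0$ gives
\begin{equation*}
 \limsup_{N\to\infty}N^{-m-1}\df_N(U,U')=O(\zeta r^{m+2}).
\end{equation*}
There are $O(r^{-m-2})$ bumps. By part 1) of Lemma~\ref{lem:rules}, the corresponding upper limit for the whole motion is $O(\zeta)$. Since $\delta$ was fixed before $\zeta$, this upper limit is zero.
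\end{IEEEproof}

Removing a codeword can change the topology of the region, so the boundary may have to cross critical points. The next lemma avoids them by adding one variable, which is afterwards absorbed into the coefficient field. It also replaces admissibility by bounds of the form \eqref{eq:hessian}.

\begin{lemma}[Defect between two sublevel sets]
\label{lem:sublevel}
Let $0<\gamma<1$, and let $D$ be a power of two that is sufficiently large in terms of $\gamma$. Let $\rho,\chi$ be smooth on $\R^D$, with $\chi\ge0$ compactly supported, and let $c$ be a regular value of both $\rho$ and $\rho+\chi$. Put $U=\{\rho\le c\}$ and $U'=\{\rho+\chi\le c\}$. Suppose that on $U$, for all $0\le\theta\le1$, the matrix $H=\nabla^2(\rho+\theta\chi)$ satisfies
\begin{equation}
 H\preceq\tfrac32I,\qquad \|H\|\le\sqrt D-1,\qquad \tr H\ge3\gamma D.
 \label{eq:trace-condition}
\end{equation}
Then $\df_N(U,U')=o(N^D)$ for every sufficiently small rational $\delta>0$.
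\end{lemma}
\begin{IEEEproof}
\emph{1) Find two bases.} We claim that a form $H$ on $\R^D$ with $H\preceq2I$, $\|H\|\le\sqrt D$, and $\tr H\ge\gamma D$ is admissible. Its eigenvalues satisfy $\sum_l|\lambda_l|\le4D$, and hence $\sum_l\lambda_l^2\le4D^{3/2}$. In an eigenbasis, let the $v_i$ be the rows of a Sylvester--Hadamard matrix divided by $\sqrt D$. Obtain the $w_j$ from the $v_j$ by multiplying the coordinates by independent uniform signs, using the same signs for all $j$. Then $H(v_i,v_i)=H(w_j,w_j)=\tr H/D\ge\gamma$. Each $H(v_i,w_j)$ is a sum of independent terms $\pm\lambda_l/D$, so Hoeffding's inequality gives
\begin{equation*}
 \Pr[|H(v_i,w_j)|\ge\gamma]\le2\exp(-\gamma^2\sqrt D/8).
\end{equation*}
For large $D$, the sum over the $D^2$ pairs is less than one. Some choice of signs therefore satisfies \eqref{eq:admissible}.

\emph{2) Add one coordinate.} Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with positive derivative in between. For large $T$, define
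\begin{equation*}
 \sigma_\tau(x,t)=\rho(x)+\vartheta\bigl((t+\tau)/T\bigr)\chi(x)-c,\qquad
 \widetilde U_\tau=\{\sigma_\tau\le0\}\subset\R^{D+1}.
\end{equation*}
This function is nondecreasing in $\tau$ and independent of $\tau$ outside $\supp\chi\times[-1,T]$. If its $t$-derivative vanishes at a zero, then either $\vartheta\in\{0,1\}$ there, or $\chi(x)=0$ and hence $\nabla\chi(x)=0$. In each case its $x$-gradient is nonzero by the choice of $c$. Its Hessian is within $O(1/T)$ of $\operatorname{diag}(H,0)$, with $H$ as in \eqref{eq:trace-condition}. For large $T$, the restriction of this Hessian to any hyperplane is at most $2I$, has norm at most $\sqrt D$, and has trace at least $2\gamma D-2\ge\gamma D$. Step 1 and Lemma~\ref{lem:sweep} give
\begin{equation}
 \df_N(\widetilde U_0,\widetilde U_1)=o(N^{D+1}).
 \label{eq:upstairs}
\end{equation}

\emph{3) Treat the new variable as a coefficient.} Choose $f,g$ in $D+1$ variables attaining the minimum in \eqref{eq:upstairs}, and put $\xi=x_{D+1}^{-1}$. For $j=0,1,2$, consider the intersection of $\widetilde U_0+B_{j\delta}$ with the vertical line over $x\in\R^D$. It is empty if $x\notin U+B_{j\delta}$, is the whole line if $x\in U'+B_{j\delta}$, and is a downward half-line otherwise. Hence
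\begin{equation*}
 \mathcal L=C(\widetilde U_0)/C(U'\times\R)
\end{equation*}
is a complex of free $K[\xi]$-modules of finite rank. Tensoring it with $K(\xi)$ gives the complex $C(U,U')$ for $f,g$ regarded as polynomials in $D$ variables over $K(\xi)$. Their exponents in these variables still lie in $NB_\delta$. The ranks of $H_1(\mathcal L)$ and $H_2(\mathcal L)$ therefore sum to at least $\df_N(U,U')$.

The set $\widetilde U_1$ is $\widetilde U_0$ moved down by one, so $C(\widetilde U_0,\widetilde U_1)=\mathcal L/\xi^N\mathcal L$. The exact sequence for multiplication by $\xi^N$ embeds $H_i(\mathcal L)/\xi^NH_i(\mathcal L)$ in $H_i(\mathcal L/\xi^N\mathcal L)$. The former has dimension at least $N$ times the rank of $H_i(\mathcal L)$. Thus $N\df_N(U,U')\le\df_N(\widetilde U_0,\widetilde U_1)$, and \eqref{eq:upstairs} completes the proof.
\end{IEEEproof}

\section{Check equations with few clusters of terms}
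\label{app:local}
Appendix~\ref{app:count} leaves a space of obstructions of dimension $o(N^D)$, whereas the space of multipliers $K[B_\delta]$ has dimension of order $N^D$. We use this difference to find one polynomial $e$ that removes all the obstructions.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
\emph{1) Fix the parameters.} Put $\eta=\eps/3$. Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. For a power of two $Q\ge8$, put
\begin{equation*}
 R=Q^{1-\eta},\qquad \gamma=\tfrac18\eta\exp(-14)R^{-2},\qquad
 \chi_r(x)=(7+\log R)\,\chi_0(|x|^2/r^2).
\end{equation*}
For $r\ge Q$, we have $\|\nabla^2\chi_r\|\le C_0(7+\log R)/Q^2$, with $C_0$ independent of the dimension. Choose $Q$ so large that this bound is at most $\gamma$ and $R^{1-\eta}\ge(128Q)^{1-\eps}$. Next choose a power of two $D\ge\max\{16,4/\eta\}$ large enough for Lemma~\ref{lem:sublevel}. Put $\beta=(1-\eta)D$ and $M=R^\beta$. Then \eqref{eq:M} holds, and $D-2-\beta\ge\eta D/2$.

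\emph{2) List finitely many configurations.} Fix a finite set of points such that every point of $B_{41Q}$ is within $\frac12$ of one of them. A \emph{configuration} consists of a nonempty multiset $S$ of at most $M$ of these points and a type $i\in\{1,2\}$. Assign to it
\begin{equation*}
 r=10Q,\quad 3<c<\tfrac{13}4\quad\text{if }i=1;\qquad\qquad
 r=Q,\quad 6<c<\tfrac{25}4\quad\text{if }i=2.
\end{equation*}
By Sard's theorem, we may take $c$ to be a regular value of $\rho_S$ and $\rho_S+\chi_r$. Put $U=\{\rho_S\le c\}$ and $U'=\{\rho_S+\chi_r\le c\}$. Since $\rho_S\ge-\log R$, we have
\begin{equation}
 U'\cap B_r=\emptyset,\qquad U\setminus U'\subset B_{2r}.
 \label{eq:hole}
\end{equation}
On $U$, \eqref{eq:hessian} gives $\tr\nabla^2\rho_S\ge4\gamma D$. Together with the other bounds in \eqref{eq:hessian} and $\|\nabla^2\chi_r\|\le\gamma$, this gives \eqref{eq:trace-condition}. The number of configurations is finite and independent of $N$. Lemma~\ref{lem:sublevel} therefore gives one rational $0<\delta\le1/20$ such that
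\begin{equation}
 \sum_{(S,i)}\df_N(U,U')=o(N^D).
 \label{eq:total-defect}
\end{equation}

\emph{3) Choose $f$ and $g$.} Put $V=K[B_\delta]$, and let $\ell$ be the largest odd integer not exceeding $\delta N/\sqrt D$. Fix $N\ge\sqrt D$ so large that $\ell\ge1$ and the sum in \eqref{eq:total-defect} is less than $\ell^D$. We require three properties of $(f,g)\in V^2$:
\begin{enumerate}[label=\alph*)]
\item the pair attains $\df_N(U,U')$ for every configuration;
\item its common zero set $Y\subset(K^\times)^D$ has dimension at most $D-2$;
\item there are $\ell^D$ points of $Y$ at which the evaluation map $V\to K^{\ell^D}$ is surjective.
\end{enumerate}
Each holds on a nonempty Zariski-open set, so all can be met together. We have seen this for a). For b), vanishing at a given point imposes two independent linear conditions on $(f,g)$. The variety of triples $(f,g,y)$ with $f(y)=g(y)=0$ thus has dimension $2\dim V+D-2$, and its general fiber over $V^2$ has dimension at most $D-2$.

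For c), consider the variety of pairs $(f,g)$ together with an ordered list of $\ell^D$ common zeros. One of its points is given by $f=x_1^\ell-1$, $g=x_2^\ell-1$, and all vectors of $\ell$th roots of unity. Evaluation is surjective there, since $V$ contains the monomials with exponents in $\{0,\ldots,\ell-1\}^D$. Since $\ell$ is odd, the Jacobian of $f,g$ has rank two at each listed zero. The projection to $V^2$ is therefore smooth, and hence open, near this point. Surjectivity of evaluation is an open condition, which proves c).

\emph{4) Map local solutions to obstructions.} Place sites at $a/N$. For a configuration $(S,i)$, let $\mathcal Z_{S,i}$ be the space of all $z$ satisfying
\begin{equation*}
 \partial z=0\text{ on }B_{2r+2},\qquad \supp z\cap B_{2r+2}\subset\{\rho_S\le c-\tfrac12\}.
\end{equation*}
Here $z$ is a pair of functions if $i=1$ and a single function if $i=2$. For $v\in V$, the restriction of $vz$ to $B_{2r+1}$ is supported in $U$. Its image under $\partial$ vanishes on $B_{2r+1-\delta}$, which contains all the shells by \eqref{eq:hole}. It therefore defines a class $[v,z]\in H_i(U,U')$, bilinear in $v$ and $z$. By \eqref{eq:hole}, a relation $\sum_l[v_l,z_l]=0$ implies that
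\begin{equation}
 \sum_lv_lz_l=
 \begin{cases}
 \partial h\text{ for some }h\in K[U],&i=1,\\
 0,&i=2,
 \end{cases}
 \qquad\text{on }B_{r-\delta}.
 \label{eq:zero-class}
\end{equation}
Taking direct sums over the configurations gives a bilinear map $V\times\mathcal Z\to\mathcal H$ with $\dim\mathcal H<\ell^D$.

\emph{5) Find one multiplier for all local solutions.} We use the maximal-rank argument of Flanders~\cite{flanders1962}. Choose $z^*\in\mathcal Z$ for which $v\mapsto[v,z^*]$ has maximal rank, and let $V_0$ be the kernel of this map. Then
\begin{equation}
 [p,z]\in[V,z^*]\qquad\text{for all }p\in V_0,\ z\in\mathcal Z.
 \label{eq:max-rank}
\end{equation}
Indeed, let $[v_1,z^*],\ldots,[v_j,z^*]$ be a basis of the image. If \eqref{eq:max-rank} failed, the vectors $[v_l,z^*+tz]$ and $[p,z^*+tz]=t[p,z]$ would be independent for all but finitely many $t\in K$. This would contradict maximality.

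The codimension of $V_0$ is less than $\ell^D$. By c), there are $p\in V_0$ and $y\in Y$ with $p(y)\ne0$. Put $e=p^2$. Its exponent vectors have length at most $2\delta N\le N/10$.

Take $z\in\mathcal Z_{S,i}$, and now write $z^*$ for the component in the same configuration. By \eqref{eq:max-rank}, there is $v\in V$ with $[p,z]+[v,z^*]=0$. Also $[p,z^*]=0$. Apply \eqref{eq:zero-class} to these two relations and use
\begin{equation*}
 ez=p(pz+vz^*)+v(pz^*).
\end{equation*}
On $B_{r-1}$, this gives $ez=\partial h$ with $h$ supported in $U+B_\delta$ if $i=1$, and $ez=0$ if $i=2$.

\emph{6) Treat arbitrary centers and scales.} First let $s=1$, and take $o,X$ as in the lemma. If $X$ is empty, both assertions are immediate. Otherwise, translate by a site so that $|o|\le1$, and move each point of $X$ by at most $\frac12$ to obtain a multiset $S$ from step 2. Then $|\rho_X-\rho_S|\le\frac14$. The hypotheses of parts 1) and 2) give elements of $\mathcal Z_{S,1}$ and $\mathcal Z_{S,2}$, respectively. Step 5 gives the conclusions, because $B(o,9Q)\subset B_{10Q-1}$, $B(o,1)\subset B_{Q-1}$, and, for type 1, $U+B_\delta\subset\{\rho_X\le4\}$.

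Replace each variable $x_i$ by $y_ix_i$ in $f,g,e$. On formal sums, this substitution multiplies the coefficient of $x^a$ by $y^a$. It preserves supports and products, and hence both assertions. We now have $f(\one)=g(\one)=0$ and $e(\one)\ne0$.

Finally, let $s$ be any power of two. If $f=\sum_af_ax^a$, then $f^s=\sum_af_a^sx^{sa}$, and similarly for $g$ and $e$. These three polynomials act separately on the cosets of $s\Z^D$. With sites placed at $a/(Ns)$, each coset is a translate of $N^{-1}\Z^D$. On it they act as $f,g,e$ with the automorphism $\alpha\mapsto\alpha^s$ of $K$ applied to their coefficients. A field automorphism preserves supports and linear equations. Applying the case $s=1$ on each coset therefore proves both assertions for $s$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{kp2013} A.~A. Kovalev and L.~P. Pryadko, ``Quantum Kronecker sum-product low-density parity-check codes with finite rate,'' \emph{Phys. Rev. A}, vol.~88, 012311, 2013.
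\bibitem{mackay2004} D.~J.~C. MacKay, G.~Mitchison, and P.~L. McFadden, ``Sparse-graph codes for quantum error correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2315--2330, 2004.
\bibitem{lp2024} H.-K. Lin and L.~P. Pryadko, ``Quantum two-block group algebra codes,'' \emph{Phys. Rev. A}, vol.~109, 022407, 2024.
\bibitem{pk2021} P.~Panteleev and G.~Kalachev, ``Degenerate quantum LDPC codes with good finite length performance,'' \emph{Quantum}, vol.~5, 585, 2021.
\bibitem{bravyi2024} S.~Bravyi, A.~W. Cross, J.~M. Gambetta, D.~Maslov, P.~Rall, and T.~J. Yoder, ``High-threshold and low-overhead fault-tolerant quantum memory,'' \emph{Nature}, vol.~627, pp.~778--782, 2024.
\bibitem{wp2022} R.~Wang and L.~P. Pryadko, ``Distance bounds for generalized bicycle codes,'' \emph{Symmetry}, vol.~14, 1348, 2022.
\bibitem{arnault2025} F.~Arnault, P.~Gaborit, W.~Rozendaal, N.~Saussay, and G.~Z\'emor, ``A variant of the Bravyi-Terhal bound for arbitrary boundary conditions,'' arXiv:2502.04995, 2025.
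\bibitem{hopkin2026} C.~M. Hopkin, V.~V. Albert, and D.~J. Williamson, ``Translation-invariant quantum low-density parity-check codes from compactified fracton models,'' arXiv:2605.19298, 2026.
\bibitem{aswanth2026} T.~Aswanth, S.~Dang, G.~K. Verma, and N.~Kashyap, ``Weight-6 generalized bicycle codes with growing dimension and minimum distance,'' arXiv:2611.37930, 2026.
\bibitem{pk2022a} P.~Panteleev and G.~Kalachev, ``Quantum LDPC codes with almost linear minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, pp.~213--229, 2022.
\bibitem{pk2022b} P.~Panteleev and G.~Kalachev, ``Asymptotically good quantum and locally testable classical LDPC codes,'' in \emph{Proc. 54th ACM Symp. Theory of Computing}, 2022, pp.~375--388.
\bibitem{kasai2026} K.~Kasai, ``CPM-LDPC codes attaining the minimum-distance bound,'' arXiv:2609.16836, 2026.
\bibitem{dkw2023} J.~Draisma, T.~Kahle, and F.~Wiersig, ``No short polynomials vanish on bounded rank matrices,'' \emph{Bull. London Math. Soc.}, vol.~55, 2023.
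\bibitem{haah2013} J.~Haah, ``Commuting Pauli Hamiltonians as maps between free modules,'' \emph{Commun. Math. Phys.}, vol.~324, pp.~351--399, 2013.
\bibitem{yoshida2013} B.~Yoshida, ``Exotic topological order in fractal spin liquids,'' \emph{Phys. Rev. B}, vol.~88, 125122, 2013.
\bibitem{bh2011} S.~Bravyi and J.~Haah, ``Energy landscape of 3D spin Hamiltonians with topological order,'' \emph{Phys. Rev. Lett.}, vol.~107, 150504, 2011.
\bibitem{kalachev2025} G.~Kalachev and P.~Panteleev, ``Maximally extendable product codes are good coboundary expanders,'' arXiv:2501.01411, 2025.
\bibitem{ag1962} A.~Andreotti and H.~Grauert, ``Th\'eor\`emes de finitude pour la cohomologie des espaces complexes,'' \emph{Bull. Soc. Math. France}, vol.~90, pp.~193--259, 1962.
\bibitem{flanders1962} H.~Flanders, ``On spaces of linear transformations with bounded rank,'' \emph{J. London Math. Soc.}, vol.~37, pp.~10--16, 1962.
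\end{thebibliography}
\end{document}
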